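\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newenvironment{reminder}[1]{\medskip\noindent{\bf Reminder of #1.}\em}{\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\poly}{\mathrm{poly}}

\title{Approximating the diameter of a graph: the threshold at $12/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the diameter of an undirected unweighted graph with $m$ edges can be approximated in $O(m^{3/2-\eps})$ time. Roditty and Vassilevska Williams obtain ratio $3/2$ in $\Ot(m^{3/2})$ time, and under the $3$-Orthogonal Vectors hypothesis this time is needed for every ratio below $5/3$. It has been conjectured that ratio $5/3$ can be reached in about $m^{4/3}$ time.

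We give evidence against this conjecture, and identify $12/7$ as the threshold for combinatorial algorithms. Under a new hypothesis, every ratio below $12/7$ requires $m^{3/2-o(1)}$ combinatorial time. Unconditionally, ratio $12/7$ is attained, up to an additive constant, by a combinatorial $\Ot(m^{7/5})$ time algorithm. The hypothesis says that an orthogonal triple remains hard to detect when it is also marked by a zero in the product of two given Boolean matrices. It also gives the same lower bound for all ratios below $7/4$ in weighted graphs. A version for longer products rules out ratio $5/3$ in $O(m^{3/2-\eps})$ time for all algorithms, combinatorial or not.
\end{abstract}

\section{Introduction}

The diameter $D$ of a graph is the largest distance between two of its vertices. In a graph with $n$ vertices and $m$ edges, $n$ breadth-first searches determine $D$, and one search determines it within a factor of $2$. Much work has gone into understanding what is possible between these extremes. We call an estimate $\hat D$ an \emph{almost $\rho$-approximation} if $D/\rho-O(1)\le \hat D\le D$.

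Building on Aingworth, Chekuri, Indyk and Motwani~\cite{acim}, Roditty and Vassilevska Williams~\cite{rv} computed an almost $3/2$-approximation in $\Ot(m\sqrt n)$ time. Chechik et al.~\cite{clrstv} removed the additive term, in $\Ot(m^{3/2})$ time. Roditty and Vassilevska Williams also showed that a ratio below $3/2$ in truly subquadratic time would give a faster algorithm for CNF-SAT. Thus their ratio is conditionally the best possible. It remains to find out how much accuracy one must give up to improve their \emph{running time}.

Cairo, Grossi and Rizzi~\cite{cgr} gave an almost $(2-2^{-k})$-approximation for undirected graphs in $\Ot(mn^{1/(k+1)})$ time, so ratio $7/4$ suffices. On the other side, a sequence of papers~\cite{brsvw,li,dw,bonnet,dlv} showed that ratios below $2-1/k$ require $m^{1+1/(k-1)-o(1)}$ time, so ratio $5/3$ is necessary. These lower bounds were stated under the Strong Exponential Time Hypothesis, whose refutation has since been announced~\cite{openai,anthropic}. Their proofs need only the hardness of $k$-Orthogonal Vectors ($k$-OV), which to our knowledge still stands.

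The lower bounds have been expected to be the truth. Bonnet~\cite{bonnet} conjectured that they are tight at every step, and in particular that ratio $5/3$ takes about $m^{4/3}$ time. Kirkpatrick, Roditty, Qi and Vassilevska Williams~\cite{krqv} single out this point as the next target, and give an almost $5/3$-approximation in $\Ot(nm^{3/5})$ time. There is also an obstacle to proving more hardness. Li~\cite{li} showed that ratios just above $5/3$ can be certified nondeterministically in about $m^{4/3}$ time. A deterministic reduction from $3$-OV that extended the $m^{3/2}$ bound to these ratios would therefore give certificates, checkable in subcubic time, for the absence of an orthogonal triple.

In this paper we pass this obstacle by starting from a problem in which both answers have short certificates. The paper~\cite{rv} discusses two possible reasons why diameter $2$ is hard to tell from diameter $3$. One is exhaustive search, today expressed through Orthogonal Vectors. The other, conjectured by Chung~\cite{chung}, is Boolean matrix multiplication (BMM). We use both at once.

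In \emph{hinted $3$-OV} we are given three lists $(x_i),(y_k),(z_j)$, each with $N$ vectors in $\{0,1\}^\kappa$. We are also given two Boolean matrices with $O(N^2)$ ones whose product is $N\times N$. We must distinguish two cases. In the first, no triple of vectors is orthogonal and the product has no zero. In the second, some triple $(x_i,y_k,z_j)$ is orthogonal and the product is zero at $(i,j)$. As usual, we call an algorithm \emph{combinatorial} if it avoids the algebraic methods of fast matrix multiplication. The notion is informal, but all our reductions are explicit graph constructions.

\begin{theorem}\label{thm:hard}
Suppose that, for some $\eps>0$, a combinatorial algorithm computes an almost $(12/7-\eps)$-approximation of the diameter of undirected unweighted graphs in $O(m^{3/2-\eps})$ time. Then hinted $3$-OV has a combinatorial $N^{3-2\eps}\poly(\kappa)$ time algorithm.
\end{theorem}

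The constant $12/7$ is matched by an algorithm.

\begin{theorem}\label{thm:alg}
There is a randomized combinatorial algorithm that, given a connected undirected unweighted graph of diameter $D$, runs in $\Ot(m^{7/5})$ time and with high probability returns $\hat D$ such that $7D/12-13\le\hat D\le D$.
\end{theorem}

So if hinted $3$-OV needs cubic combinatorial time, then the exponent $3/2$ of~\cite{rv} is optimal among combinatorial algorithms for exactly the ratios in $[3/2,12/7)$.

Fast matrix multiplication solves hinted $3$-OV when the two matrices are square. To address all algorithms, we let the hint be a product of $h+2$ sparse matrices, and call $h$ its \emph{depth}. For large $h$ we know of no truly subcubic algorithm of any kind.

\begin{theorem}\label{thm:all}
Suppose that, for some $\eps>0$ and every $\eta>0$, an almost $(5/3+\eta)$-approximation of the diameter of undirected unweighted graphs can be computed in $O(m^{3/2-\eps})$ time. Then hinted $3$-OV of every constant depth can be solved in $N^{3-2\eps}\poly(\kappa)$ time.
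\end{theorem}

In particular, the conjectured $5/3$-approximation would solve all these problems in about $N^{8/3}$ time. Finally, small edge weights give a larger gap. Together with Theorem~\ref{thm:alg}, this conditionally separates weighted from unweighted graphs for combinatorial algorithms.

\begin{theorem}\label{thm:weighted}
Suppose that, for some $\eps>0$, a combinatorial algorithm computes a $(7/4-\eps)$-approximation, with no additive error, of the diameter of undirected graphs with weights in $\{1,\dots,14\}$ in $O(m^{3/2-\eps})$ time. Then hinted $3$-OV has a combinatorial $N^{3-2\eps}\poly(\kappa)$ time algorithm.
\end{theorem}

The hardness of hinted $3$-OV is a new assumption. Each of its two halves is hard under an existing conjecture, but we do not know how to derive the joint statement from those conjectures. We also do not determine the threshold for algebraic algorithms, or the best exponent at ratios $12/7$ and above.

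Our graph follows~\cite{brsvw,li,bonnet,dlv} in that a vertex stores a few vectors and a few coordinates. Abboud, Dalirrooyfard, Li and Vassilevska Williams~\cite{adlv} proposed using other hypotheses to get around Li's obstacle, and proved such lower bounds for the roundtrip diameter. The main new device here is to let a vertex be a \emph{function of the unknown solution}, with edges between functions that are close. A far pair is then immediate, and the work lies in choosing a family of functions that contains short paths between all its members.

\paragraph{Notation.}
Graphs are connected, undirected and unweighted unless we say otherwise. We write $d(u,v)$ for distance, $d(u,S)=\min_{v\in S}d(u,v)$, and $B(u,R)=\{v: d(u,v)\le R\}$. The eccentricity of $u$ is $\max_v d(u,v)$. The \emph{volume} of a vertex set is the sum of its degrees. Breadth-first search (BFS) finds a ball in time linear in its volume. The notation $\Ot$ hides polylogarithmic factors, and ``with high probability'' means with probability $1-m^{-\Omega(1)}$.

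\section{Diameter approximation and Orthogonal Vectors with a hint}\label{sec:hard}

An instance of hinted $3$-OV of depth $h\ge0$ consists of vectors $x_i,y_k,z_j\in\{0,1\}^\kappa$ for $i,k,j\in[N]$, and a directed graph $H$, the \emph{hint}, with $O(N^2)$ vertices and edges. The hint has a layer of sources $i\in[N]$, inner layers $V_0,\dots,V_h$, and a layer of sinks $j\in[N]$. Each edge goes from one layer to the next. A coordinate $c$ is \emph{common} to $(i,k,j)$ if $x_i[c]=y_k[c]=z_j[c]=1$. A triple with no common coordinate is \emph{orthogonal}. We are promised one of the following.
\begin{itemize}
\item \emph{No-instance:} no triple is orthogonal, and every source reaches every sink.
\item \emph{Yes-instance:} there is an orthogonal triple $(i,k,j)$ such that source $i$ does not reach sink $j$.
\end{itemize}
When the depth is not mentioned it is $0$. Algorithms may be randomized.

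\begin{hyp}\label{hyp:comb}
For no $\delta>0$ does a combinatorial algorithm solve hinted $3$-OV in $N^{3-\delta}\poly(\kappa)$ time.
\end{hyp}

\begin{hyp}\label{hyp:all}
For every $\delta>0$ there is an $h$ such that no algorithm solves hinted $3$-OV of depth $h$ in $N^{3-\delta}\poly(\kappa)$ time.
\end{hyp}

An algorithm that ignores the hint is solving $3$-OV. An algorithm that ignores the vectors is testing whether all sources reach all sinks. At depth $0$ this test includes deciding whether an $N$-vertex graph has diameter at most $2$, which needs cubic combinatorial time if Chung's conjecture and the combinatorial BMM conjecture hold.

For large depth the test is hard under the All-Nodes $k$-Cycle hypothesis of~\cite{adlv}. To see this, take a layered $m$-edge instance of that problem and split its first layer into groups of $N=\lceil\sqrt m\rceil$ vertices. Use two copies of a group as the sources and sinks, and add $O(\log N)$ paths that join $i$ to $j$ whenever they differ in some bit. An $O(N^{3-\delta})$ time test for every depth would then solve All-Nodes $k$-Cycle in $O(m^{2-\delta/2})$ time for every $k$.

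The additional content of the two hypotheses is that the two searches do not become easier when they are promised to succeed at the same pair $(i,j)$. Our reduction is the following.

\begin{theorem}\label{thm:red}
Fix $h\ge0$, put $s=2/(h+2)$, and fix a positive multiple $t$ of $h+2$. Given an instance of hinted $3$-OV of depth $h$, one can construct in $N^2\poly(\kappa)$ time a graph $G$ whose diameter is at most $(6+s)t+1$ for a no-instance, and at least $(10+2s)t$ for a yes-instance.
\end{theorem}

The ratio of these bounds tends, as $t$ grows, to
\[
\frac{10+2s}{6+s}=\frac53+\frac1{9h+21},
\]
which is $12/7$ for $h=0$. Hence, for a large enough constant $t$, an almost $\rho$-approximation with any smaller $\rho$ tells the two cases apart. As $G$ has $N^2\poly(\kappa)$ edges, Theorems~\ref{thm:hard} and~\ref{thm:all} follow. We prove Theorem~\ref{thm:red} in the next two subsections. Throughout, $0<s\le1$, and a \emph{grid number} is a multiple of $1/t$. Note that $s$ is a grid number.

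\subsection{The graph}

We introduce Boolean variables that describe a possible solution $(i^*,k^*,j^*)$. The \emph{large} variables are $I_i,K_k,J_j$ for $i,k,j\in[N]$, and $Q_v$ for the inner vertices $v$ of $H$. Their intended meanings are $i=i^*$, $k=k^*$, $j=j^*$, and ``$i^*$ reaches $v$''. The \emph{small} variables are $X_c,Z_c$ for $c\in[\kappa]$, meaning $x_{i^*}[c]=1$ and $z_{j^*}[c]=1$. We call the variables $I_i$ and $J_j$ \emph{labels}. The \emph{rules} are the following clauses.
\begin{enumerate}
\item[(R1)] $\neg(I_i\wedge I_{i'})$ for $i\ne i'$, and $\neg(J_j\wedge J_{j'})$ for $j\neq j'$.
\item[(R2)] $I_i\Rightarrow X_c$ if $x_i[c]=1$, and $J_j\Rightarrow Z_c$ if $z_j[c]=1$.
\item[(R3)] $\neg(I_i\wedge K_k\wedge Z_c)$ if $x_i[c]=y_k[c]=1$, and $\neg(J_j\wedge K_k\wedge X_c)$ if $z_j[c]=y_k[c]=1$.
\item[(R4)] $I_i\Rightarrow Q_v$, $\;Q_v\Rightarrow Q_{v'}$ and $Q_v\Rightarrow\neg J_j$, for the edges $(i,v)$, $(v,v')$ and $(v,j)$ of $H$.
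\end{enumerate}

A \emph{frame} is a set of variables of which at most two are large, with one restriction. If two are large and one of them is a $Q$-variable, then they must be the two variables of a rule (R4). So there are $O(N^2)$ choices for the large variables of a frame. A \emph{world} of a frame is a truth assignment to it that satisfies every rule whose variables all lie in the frame. A world restricts to a world of any subframe.

A \emph{state} is a frame together with a function $F$ from its worlds to the grid numbers. We denote the state by $F$, and evaluate it on worlds of larger frames by restriction. States on the empty frame are \emph{constants}. Two states are \emph{compatible} if the union of their frames is a frame. In that case $\|F-F'\|$ is the maximum of $|F-F'|$ over the worlds of the union.

A state $F$ is \emph{admissible} if each label $P$ in its frame can be given a \emph{weight} $\lambda(P)$, a grid number in $[0,4+s]$, so that the following conditions hold. Labels outside the frame have weight $0$.
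\begin{enumerate}
\item[(A1)] $F\le1+\lambda(I_i)$ when $I_i$ is true, and $F\le 1$ when no $I$-label is true.\\
$F\ge-1-\lambda(J_j)$ when $J_j$ is true, and $F\ge-1$ when no $J$-label is true.
\item[(A2)] If $\lambda(I_i)>0$, then $F\ge\lambda(I_i)-3$ when $I_i$ is true.\\
If $\lambda(J_j)>0$, then $F\le3-\lambda(J_j)$ when $J_j$ is true.
\item[(A3)] If $\lambda(I_i)>2+s$, then the frame contains some $K_k$, and $F\le5+2s-\lambda(I_i)$ on $I_i\wedge\neg K_k$.\\
If $\lambda(J_j)>2+s$, then the frame contains some $K_k$, and $F\ge\lambda(J_j)-5-2s$ on $J_j\wedge\neg K_k$.
\item[(A4)] If the frame contains two labels, then their weights sum to at most $2+s$.
\item[(A5)] The frame has at most $2+2t(4+s-\lambda_{\max})$ small variables, where $\lambda_{\max}$ is the largest weight.
\end{enumerate}

The vertices of $G$ are the admissible states. Two of them are adjacent if they are compatible and $\|F-F'\|\le1/t$.

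Informally, (A1) says that a state can be far from $0$ only on solutions that one of its labels describes. Conditions (A2)--(A4) allow a path to forget one large variable within $2t$ steps, which makes room for a variable of its destination. Condition (A5) allows it to take on two new coordinates while doing so.

An admissible frame has at most $2+10t$ small variables and carries a constant number of admissible states, which can be found by exhaustive search. We list the edges by going over all frames with at most $4+20t$ small variables, and over all pairs of their subframes. This builds $G$ in $N^2\poly(\kappa)$ time.

The construction has a \emph{mirror symmetry}. It exchanges $x$ with $z$, $I$ with $J$ and $X$ with $Z$, reverses $H$, negates every $Q_v$, and replaces $F$ by $-F$.

\begin{lemma}\label{lem:far}
For a yes-instance, the diameter of $G$ is at least $(10+2s)t$.
\end{lemma}
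\begin{proof}
Let $(i^*,k^*,j^*)$ be an orthogonal triple such that $i^*$ does not reach $j^*$. Give every variable its intended meaning. All rules hold: (R3) by orthogonality, the last part of (R4) because $j^*$ is not reached, and the others by definition. So this assignment restricts to a world of every frame. Let $f(F)$ be the value of $F$ in that world. Along an edge of $G$, the value of $f$ changes by at most $1/t$.

Let $A$ be the state on $\{I_{i^*},K_{k^*}\}$ that equals $5+s$ if both variables are true, $1+s$ if only $I_{i^*}$ is true, and $0$ otherwise. It is admissible with weight $4+s$. So is its mirror image $A'$ on $\{J_{j^*},K_{k^*}\}$. We have $f(A)-f(A')=10+2s$.
\end{proof}

\subsection{Short paths}

We build paths out of three kinds of moves.

\begin{lemma}\label{lem:move}
Let $F,F'$ be compatible admissible states with weights $\lambda,\lambda'$. Let $T\ge\|F-F'\|$ be a positive grid number. Then $d(F,F')\le Tt$ in each of the following situations.
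\begin{enumerate}
\item[(a)] $F'$ is a constant.
\item[(b)] \emph{(Exit.)} $T=2$, some weight of $F$ is positive, and $\lambda'\le\max\{0,\lambda-2\}$. Every large variable of $F'$ belongs to the frame of $F$, and $F'$ has at most two small variables.
\item[(c)] \emph{(Link.)} Each state has at most one large variable, and together they have at most two small variables. If they have two different labels, then $T\ge2+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each grid number $\tau\in[0,T]$ we define a state $F_\tau$ on the union of the two frames. In each world, $F_\tau$ is the point nearest to $0$ in the interval
\[
[F-\tau,\;F+\tau]\;\cap\;[F'-(T-\tau),\;F'+(T-\tau)].
\]
The interval is nonempty, and its endpoints are grid numbers that change by at most $1/t$ when $\tau$ changes by $1/t$. Hence $\|F_\tau-F_{\tau+1/t}\|\le1/t$. Also $F_0=F$ and $F_T=F'$ in every world. It remains to show that $F_\tau$ is admissible for $0<\tau<T$. We use the weights
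\[
\lambda_\tau=\max\{0,\;\lambda-\tau,\;\lambda'-(T-\tau)\}.
\]

By symmetry it suffices to check (A1)--(A3) for $I$-labels. We have $F_\tau\le\max\{0,F-\tau,F'-(T-\tau)\}$. If $I_i$ is true, then no other $I$-label is true, so $F\le1+\lambda(I_i)$ and $F'\le1+\lambda'(I_i)$. If no $I$-label is true, then $F,F'\le1$. This gives (A1).

Next suppose that $\lambda_\tau(I_i)>0$, say $\lambda_\tau(I_i)=\lambda(I_i)-\tau$. The other possibility is handled in the same way using $F'$. When $I_i$ is true, $F_\tau\ge F-\tau\ge\lambda_\tau(I_i)-3$, which is (A2). If $\lambda_\tau(I_i)>2+s$, then the frame of $F$ contains some $K_k$. On $I_i\wedge\neg K_k$ we get $F_\tau\le F+\tau\le5+2s-\lambda_\tau(I_i)$, which is (A3).

We turn to (A4) and (A5). In (a), the frame is that of $F$ and no weight increases. In (b), the labels are those of $F$ and $\lambda_\tau=\max\{0,\lambda-\tau\}$. So no weight increases, and the largest weight drops by at least $1/t$, which pays for two new small variables. In (c), condition (A5) is clear, and all weights are at most $2+s$ by (A3). If there are two different labels, of weights $w$ in $F$ and $w'$ in $F'$, then their weights in $F_\tau$ sum to at most $\max\{w,w',w+w'-T\}\le2+s$.
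\end{proof}

By (a), every vertex has a path to the constant $0$, so $G$ is connected. The next lemma gives the values that an exit can reach. Put
\[
\zeta(\alpha)=3+2s-\alpha .
\]
For $2+s<\alpha\le4+s$ we have
\begin{equation}\label{eq:zeta}
s-1\le\zeta(\alpha)\le1+s\qquad\text{and}\qquad\alpha-5\le\zeta(\alpha)\le\alpha-1 .
\end{equation}

\begin{lemma}\label{lem:values}
Let $F$ be admissible with $\lambda(I_i)=\alpha>0$. Consider a world, of any frame containing that of $F$, in which $I_i$ is true.
\begin{enumerate}
\item[(i)] $|F-(\alpha-1)|\le2$.
\item[(ii)] Suppose that $\alpha>2+s$, and let $K_k$ be the other large variable of $F$. If $x_i[c]=y_k[c]=1$ and $Z_c$ is true, then $|F-\zeta(\alpha)|\le2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (A1) and (A2), $\alpha-3\le F\le\alpha+1$, which is (i). In (ii), rule (R3) forces $K_k$ to be false, so $F\le\zeta(\alpha)+2$ by (A3). Also $F\ge\alpha-3\ge\zeta(\alpha)-2$ by~\eqref{eq:zeta}.
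\end{proof}

\begin{lemma}\label{lem:near}
For a no-instance, the diameter of $G$ is at most $(6+s)t+1$.
\end{lemma}
\begin{proof}
Take admissible states $F,F'$ and fix their weights. Let $\alpha$ and $\beta$ be the largest weights of an $I$-label and of a $J$-label in $F$, or $0$ if there is no such label. Define $\alpha',\beta'$ in the same way for $F'$. We treat four cases, and then show that they cover everything up to symmetry. We often use that, by (A4), if one label of a state has weight above $2$, then any other has weight below $s$.

\medskip\noindent{\bf Case 1:} [$\alpha+\beta'\le4+s$, $\;\alpha'+\beta\le4+s$, $\;\alpha+\alpha'\le6+s$ and $\beta+\beta'\le6+s$].

We pass through a constant $\theta\in[-1,1]$. By (A1), $\|F-\theta\|\le1+\max\{\alpha-\theta,\beta+\theta\}$, and similarly for $F'$. Lemma~\ref{lem:move}(a) gives
\[
d(F,F')/t\le2+\max\{\alpha+\beta',\;\alpha'+\beta,\;\alpha+\alpha'-2\theta,\;\beta+\beta'+2\theta\}.
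\]
If $\alpha+\alpha'$ and $\beta+\beta'$ are both at most $4+s$, take $\theta=0$. Otherwise, by symmetry, $\alpha+\alpha'=4+s+e$ with $0<e\le2$. The first two inequalities of the case give $\beta+\beta'\le4+s-e$. Take $\theta$ to be $e/2$ rounded up to a grid number. The maximum is then at most $4+s+1/t$, as required.

\medskip\noindent{\bf Case 2:} [$\alpha>2$, $\;\beta'>2$ and $\max\{\alpha,2+s\}+\max\{\beta',2+s\}\le4+3s$].

This case uses the hint. Let $I_i$ have weight $\alpha$ in $F$, let $J_j$ have weight $\beta'$ in $F'$, and let $i,v_0,\dots,v_h,j$ be a path in $H$. Define states with one variable each by
\[
E=\begin{cases}\alpha-1&I_i\\ 1-s&\neg I_i\end{cases}
\qquad
W_l=\begin{cases}1-ls&Q_{v_l}\\ 1-(l+2)s&\neg Q_{v_l}\end{cases}
\qquad
E'=\begin{cases}1-\beta'&J_j\\ s-1&\neg J_j\end{cases}
\]
for $0\le l\le h$. The states $E$ and $E'$ are admissible with weights $\alpha-2$ and $\beta'-2$. Since $(h+2)s=2$, each $W_l$ has values in $[-1,1]$ and is admissible. The values of $W_h$ are $2s-1$ and $-1$.

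We have $\|F-E\|\le2$. When $I_i$ is true this is Lemma~\ref{lem:values}(i), and otherwise it holds because $|F|\le1+s$. In the same way $\|F'-E'\|\le2$. These two moves are exits.

By (R4), $I_i$ forces $Q_{v_0}$, so $\|E-W_0\|\le\max\{\alpha-2,s\}$. Likewise $J_j$ forces $\neg Q_{v_h}$, so $\|W_h-E'\|\le\max\{\beta'-2,s\}$. The assignment $Q_{v_l}\wedge\neg Q_{v_{l+1}}$ is not a world, and under each of the other three assignments $|W_l-W_{l+1}|=s$. All these moves are links. As $hs=2-2s$, we get
\[
d(F,F')/t\le4+\max\{\alpha-2,s\}+\max\{\beta'-2,s\}+hs\le(4+3s)+(2-2s)=6+s .
\]

\medskip\noindent{\bf Case 3:} [$\alpha>2+s$, $\;\beta'>2+s$ and $\alpha+\beta'>4+3s$].

By (A3), the large variables of $F$ are some $I_i,K_k$, and those of $F'$ are some $J_j,K_{k'}$. Choose $c$ common to $(i,k,j)$ and $c'$ common to $(i,k',j)$. Define
\[
E=\begin{cases}\alpha-1&I_i\wedge\neg Z_c\\ \zeta(\alpha)&I_i\wedge Z_c\\ -1&\neg I_i\end{cases}
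\qquad\qquad
E'=\begin{cases}1-\beta'&J_j\wedge\neg X_{c'}\\ -\zeta(\beta')&J_j\wedge X_{c'}\\ 1&\neg J_j .\end{cases}
\]
By~\eqref{eq:zeta} these states are admissible with weights $\alpha-2$ and $\beta'-2$. When $I_i$ is false we have $|F|\le1$. Together with Lemma~\ref{lem:values} this gives $\|F-E\|\le2$, and symmetrically $\|F'-E'\|\le2$.

We claim that $\|E-E'\|\le2+s$. If $J_j$ is false, then $E'=1$ and $-1\le E\le3+s$. The case in which $I_i$ is false is symmetric. If both are true, then (R2) makes $Z_c$ and $X_{c'}$ true, and
\[
E-E'=\zeta(\alpha)+\zeta(\beta')=6+4s-\alpha-\beta'\in[2s-2,\;2+s].
\]
Two exits and a link give $d(F,F')/t\le2+(2+s)+2=6+s$.

\medskip\noindent{\bf Case 4:} [$\alpha>2+s$, $\;\beta'\le\min\{2+s,\alpha-s\}$, and either $\alpha'>2$ or $\beta'>0$].

Let $I_i,K_k$ be the large variables of $F$. For each $J$-label $J_j$ of $F'$, choose a coordinate $c(j)$ common to $(i,k,j)$. Let $\mathcal Z$ be the set of the variables $Z_{c(j)}$, of which there are at most two. On the frame $\{I_i\}\cup\mathcal Z$ define
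\[
E=\begin{cases}\alpha-1&\text{if $I_i$ is true and all variables of $\mathcal Z$ are false,}\\ \zeta(\alpha)&\text{if $I_i$ is true and some variable of $\mathcal Z$ is true,}\\ 1&\text{if $I_i$ is false.}\end{cases}
\]
As in Case 3, $E$ is admissible with weight $\alpha-2$, and $\|F-E\|\le2$.

We keep one label $P$ of $F'$. If $\alpha'>2$, it is the $I$-label of weight $\alpha'$. Otherwise it is a $J$-label of weight $\beta'>0$. If $F'$ has a second label, its weight is at most $2$, by (A4) and the choice of $P$. If this second label is a $J$-label $J_{j'}$, put $Z=Z_{c(j')}$ and let $E'$ have the frame $\{P,Z\}$. In all other cases let $E'$ have the frame $\{P\}$, and read $Z$ as false. Define
\[
E'=\begin{cases}\alpha'-1&\text{if $P$ is true and is an $I$-label,}\\ 1-\beta'&\text{if $P$ is true and is a $J$-label,}\\ -1&\text{if $P$ is false and $Z$ is true,}\\ 1&\text{if $P$ and $Z$ are false.}\end{cases}
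\]
This state is admissible with weight $\max\{0,\lambda'(P)-2\}$, where $\lambda'(P)$ is the weight of $P$ in $F'$.

We check that $\|F'-E'\|\le2$. When $P$ is true, this is Lemma~\ref{lem:values}(i) or its mirror image. When $P$ is false and $Z$ is true, no $I$-label of $F'$ is true, so $-3\le F'\le1$. When both are false, no $J$-label of $F'$ is true, by (R2), so $-1\le F'\le3$.

Next we check that $\|E-E'\|\le2+s$.
\begin{itemize}
\item Suppose that $P$ is false. If all variables of $\mathcal Z$ are false, then $E'=1$ and $1\le E\le3+s$. Otherwise $E'=\pm1$, and $s-1\le E\le1+s$ by~\eqref{eq:zeta}.
\item Suppose that $P=J_j$ is true. Then $Z_{c(j)}$ is true, so $E$ is $1$ or $\zeta(\alpha)$. Hence $E-E'$ is $\beta'$ or $2+2s-\alpha+\beta'$. Both lie in $[-2,2+s]$, because $\beta'\le\min\{2+s,\alpha-s\}$ and $\alpha\le4+s$.
\item Suppose that $P$ is a true $I$-label, so that $E'=\alpha'-1\in[1,3+s]$. If $E$ is $1$ or $\alpha-1$, it lies in the same interval. Otherwise $E=\zeta(\alpha)$ and $\mathcal Z$ is nonempty. Then $F'$ has two labels, so $\alpha'\le2+s$, and both $E$ and $E'$ lie in $[s-1,1+s]$.
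\end{itemize}
Again two exits and a link give $d(F,F')/t\le6+s$.

\medskip
Finally, suppose that Case 1 fails. After exchanging $F$ and $F'$ or applying the mirror symmetry, we have $\alpha+\alpha'>6+s$ or $\alpha+\beta'>4+s$.

If $\alpha+\alpha'>6+s$, we may assume that $\alpha\ge\alpha'$. Then $\alpha>3+s/2>2+s$. Also $\alpha'>2$, so $\beta'<s$, and Case 4 applies.

Now let $\alpha+\beta'>4+s$. If $\alpha$ and $\beta'$ are both at most $2+s$, then both exceed $2$, and Case 2 applies. If both exceed $2+s$, then Case 2 or Case 3 applies. Otherwise, by symmetry, $\alpha>2+s\ge\beta'$, and $\beta'>0$ because $\alpha\le4+s$. If $\beta'\le\alpha-s$, then Case 4 applies. If $\beta'>\alpha-s$, then $\beta'>2$ and $\alpha<2+2s$, so Case 2 applies.
\end{proof}

Lemmas~\ref{lem:far} and~\ref{lem:near} complete the proof of Theorem~\ref{thm:red}.

\subsection{Weighted graphs}

With weights, a move can be a single edge. There are then no intermediate states to take care of, and we can use larger values.

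\begin{reminder}{Theorem~\ref{thm:weighted}}
A combinatorial $O(m^{3/2-\eps})$ time $(7/4-\eps)$-approximation for undirected graphs with weights in $\{1,\dots,14\}$ gives a combinatorial $N^{3-2\eps}\poly(\kappa)$ time algorithm for hinted $3$-OV.
\end{reminder}

\begin{proof}
We keep the frames and worlds defined above, with $h=0$, and take the following states as vertices.
\begin{itemize}
\item For all $i,k$, an \emph{$I$-terminal}, equal to $7$ on $I_i\wedge K_k$, to $3$ on $I_i\wedge\neg K_k$, and to $0$ on $\neg I_i$.
\item For all $i,c$ and $\theta=\pm1$, an \emph{$I$-hub} $U(i,c,\theta)$, equal to $5$ on $I_i\wedge\neg Z_c$, to $1$ on $I_i\wedge Z_c$, and to $\theta$ on $\neg I_i$.
\item Their mirror images, the \emph{$J$-terminals} and \emph{$J$-hubs}.
\item The \emph{neutral} states. These are the constants $\pm1$ and, for each $v\in V_0$, the state $W_v$ equal to $1$ on $Q_v$ and to $-1$ on $\neg Q_v$.
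\end{itemize}
Join every two compatible states by an edge of weight $\max\{1,\|F-F'\|\}$. There are $O(N^2\kappa^2)$ edges. For a yes-instance, the argument of Lemma~\ref{lem:far} shows that the diameter is at least $14$. We show that for a no-instance it is at most $8$, omitting mirror images.

The $I$-terminal $(i,k)$ is within $2$ of both hubs $U(i,c,\pm1)$ whenever $x_i[c]=y_k[c]=1$, and such a $c$ exists. Every $I$-hub is within $4$ of the constant $1$, and every neutral state is within $2$ of it. This settles all pairs that contain a neutral state. Any two $I$-hubs are within $6$, and within $4$ if both have $\theta=1$. This settles all pairs of $I$-states.

An $I$-hub with label $I_i$ and a $J$-hub with label $J_j$ are both within $4$ of $W_v$, where $i,v,j$ is a path in $H$. Next, let $c$ be common to $(i,k,j)$. The hub $U(i,c,-1)$ equals $\pm1$ whenever $J_j$ is true, so it is within $6$ of every hub with label $J_j$. Hence the terminal $(i,k)$ is within $8$ of these hubs. Finally, let $c'$ be common to $(i,k',j)$. The $J$-hub that equals $-5$ on $J_j\wedge\neg X_{c'}$, $-1$ on $J_j\wedge X_{c'}$ and $1$ on $\neg J_j$ is within $4$ of $U(i,c,-1)$ and within $2$ of the $J$-terminal $(j,k')$. So the two terminals are within $8$.
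\end{proof}

\section{The algorithm of Roditty and Vassilevska Williams}\label{sec:rv}

We now turn to Theorem~\ref{thm:alg}. For each integer $q\ge1$ we design a test that accepts only if $D>14q$, and that accepts with high probability if $D>24q$. Whenever the test runs a full BFS from a vertex and finds eccentricity above $14q$, it accepts. Put $r=\lceil m^{2/5}\rceil$ and $L=\lceil C\ln m\rceil$ for a large constant $C$.

The test begins with the central step of~\cite{rv}, with vertices sampled according to their degrees. Put each vertex $v$ into a set $S$ independently with probability $\min\{1,L\deg(v)/r\}$. With high probability $|S|=\Ot(m/r)$, and $S$ meets every ball of volume above $r$. With one BFS, find a vertex $w$ farthest from $S$. If $d(w,S)>4q$, run BFS from every vertex of $B(w,4q)$, and reject if none of these searches accepts.

\begin{lemma}\label{lem:rv}
With high probability this step takes $\Ot(mr)$ time. If $d(w,S)>4q$ and $D>24q$, it accepts.
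\end{lemma}
\begin{proof}
If $d(w,S)>4q$, then $B(w,4q)$ misses $S$, so with high probability it has at most $r$ vertices. Let $d(a,b)>24q$. If the search from $w$ does not accept, then $d(w,a)\le14q$. A shortest path from $w$ to $a$ then contains a vertex $u\in B(w,4q)$ with $d(u,a)\le10q$. Hence $d(u,b)>14q$, and the search from $u$ accepts.
\end{proof}

From now on every vertex is within $4q$ of $S$. We assign each vertex to a nearest vertex of $S$, and call the set assigned to $v\in S$ the \emph{cell} of $v$.

\section{Improving the running time}\label{sec:alg}

The set $S$ is too large for us to search from all of it. Instead we choose one ball for each cell and check whether two of the balls are disjoint. Abboud et al.~\cite{adlv} use such a check, with fast matrix multiplication, to get ratio $7/4$ in directed graphs. We make two changes. We move the center of each ball away from the sampled vertex, which gives ratio $12/7$. We also ensure that each vertex lies in few balls, in the spirit of the small clusters of Thorup and Zwick~\cite{tz}, so that no matrix multiplication is needed.

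The test maintains a set $\Lambda$ of \emph{landmarks}, and runs BFS from each of them. Initially each vertex $v$ is a landmark with probability $\min\{1,Lr\deg(v)/m\}$, independently. A vertex $c$ is a \emph{candidate} if $d(c,\Lambda)>10q$. Let $C_v$ be the current set of candidates in the cell of $v$.

The test proceeds in rounds. A \emph{trial} picks $v\in S$ uniformly at random. If $C_v$ is nonempty, it then picks $c\in C_v$ uniformly and computes $B(c,10q)$. A round consists of $rL$ independent trials. If some vertex lies in the balls of at least $2L$ trials, we make one such vertex a landmark, update the candidates, and start a new round. Otherwise the rounds end.

After that, for each $v$ with $C_v\ne\emptyset$ we pick $c_v\in C_v$ uniformly and independently. Let $p_v$ be the vertex at distance $\min\{3q,d(c_v,v)\}$ from $c_v$ on a shortest path from $c_v$ to $v$. Since $d(c_v,v)\le4q$, we have
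\begin{equation}\label{eq:p}
d(p_v,v)\le q\qquad\text{and}\qquad B(p_v,7q)\subseteq B(c_v,10q).
\end{equation}
The test accepts if two of the balls $B(p_v,7q)$ are disjoint, and rejects otherwise. It is summarized in the appendix. We first analyze its running time.

\begin{lemma}\label{lem:time}
With high probability the test takes $\Ot(m^{7/5})$ time.
\end{lemma}
\begin{proof}
With high probability there are $\Ot(r)$ initial landmarks, and they meet every ball of volume above $m/r$. Then $B(c,10q)$ has volume at most $m/r$ for every candidate $c$, and a round takes $\Ot(m)$ time.

Let $\pi(u)$ be the probability that a trial, with the current candidates, produces a ball containing $u$. By Chernoff bounds, the following holds with high probability for all vertices $u$ and all of the first $m^2$ rounds. If $u$ lies in at least $2L$ balls of the round, then $\pi(u)\ge1/r$. If it does not, then $\pi(u)\le4/r$.

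Consider the potential $\Phi=\sum_{v\in S}\ln(1+|C_v|)$, which lies between $0$ and $|S|\ln(1+n)$. Making $u$ a landmark removes a fraction $\varphi_v$ of each nonempty $C_v$, where $\sum_v\varphi_v=|S|\pi(u)$. The term of $v$ drops by at least $\varphi_v|C_v|/(1+|C_v|)\ge\varphi_v/2$. So every round but the last lowers $\Phi$ by at least $|S|/(2r)$. There are therefore $O(r\log n)$ rounds, and they take $\Ot(mr)$ time in total.

When the rounds end, $\pi(u)\le4/r$ for all $u$. The number of balls $B(c_v,10q)$ that contain $u$ is a sum of independent indicators with mean at most $4|S|/r$. Hence with high probability every vertex lies in $\Ot(m/r^2)$ of these balls. By~\eqref{eq:p} the same holds for the balls $B(p_v,7q)$. These have total volume $\Ot(m^2/r^2)$, and we compute them in that much time.

For each vertex we list the balls $B(p_v,7q)$ that contain it. For each ball we then scan the lists of its vertices and count the distinct balls that appear. This finds a disjoint pair if there is one, in $\Ot(m^3/r^4)$ time. Both $mr$ and $m^3/r^4$ are $O(m^{7/5})$.
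\end{proof}

Next we show that the test is correct.

\begin{lemma}\label{lem:correct}
If the test accepts, then $D>14q$. If $D>24q$ and the test terminates, then it accepts.
\end{lemma}
\begin{proof}
In an unweighted graph, two balls of radius $7q$ are disjoint exactly when their centers are more than $14q$ apart. This proves the first claim.

Let $d(a,b)>24q$. By Lemma~\ref{lem:rv} we may assume that every vertex is within $4q$ of $S$. We may also assume that every landmark has eccentricity at most $14q$. Then every landmark is more than $10q$ away from both $a$ and $b$, so these two vertices remain candidates. Let them lie in the cells of $v$ and $v'$. Then $p_v$ and $p_{v'}$ are defined, and~\eqref{eq:p} gives $d(a,p_v)\le5q$ and $d(b,p_{v'})\le5q$. Hence $d(p_v,p_{v'})>14q$, and the test accepts.
\end{proof}

\begin{reminder}{Theorem~\ref{thm:alg}}
A randomized combinatorial algorithm computes in $\Ot(m^{7/5})$ time an estimate $\hat D$ such that, with high probability, $7D/12-13\le\hat D\le D$.
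\end{reminder}

\begin{proof}
Stop and reject any run of the test that exceeds the time bound of Lemma~\ref{lem:time}. We may assume that $n\ge2$. Perform a binary search, starting from $q_0=0$ and $q_1=n$. Replace $q_0$ by the tested value when the test accepts, and replace $q_1$ when it rejects. By Lemmas~\ref{lem:time} and~\ref{lem:correct}, with high probability $14q_0<D\le24q_1$ holds throughout. When $q_1=q_0+1$, return $\hat D=14q_0+1$. Then $\hat D\le D$ and $\hat D\ge14(D/24-1)+1=7D/12-13$.
\end{proof}

\section{Appendix}

\noindent{\bf Test($G,q$).} Accept as soon as a full BFS from a single vertex has depth above $14q$.
\begin{enumerate}
\item Sample $S$, and compute the cells and a vertex $w$ farthest from $S$.
\item If $d(w,S)>4q$, run BFS from every vertex of $B(w,4q)$, and then reject.
\item Sample $\Lambda$, run BFS from every landmark, and compute the sets $C_v$.
\item Perform $rL$ trials. If some vertex $u$ lies in at least $2L$ of their balls, add $u$ to $\Lambda$, run BFS from $u$, update the sets $C_v$, and repeat this step.
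\item For every nonempty $C_v$, pick $c_v\in C_v$ at random and compute $p_v$ and $B(p_v,7q)$.
\item Accept if two of these balls are disjoint. Otherwise reject.
\end{enumerate}

\end{document}
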